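\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathcal S}

\begin{document}

\title[Slanted matrices with slow decay]{Slanted matrices with slow decay: the sharp condition for boundedness below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much decay makes the boundedness below of an infinite matrix in $\ell^p$ independent of $p\in[1,\infty]$. For slanted matrices on $\Z^d$ whose rows and columns are summable against a submultiplicative weight $\omega$, the exact condition is $\sum_n \log\omega(n)/(n\log^2 n)=\infty$. In particular, Tessera's question on logarithmic decay has a negative answer. We find the exact condition on every finitely generated group and show that it is sufficient on general metric spaces. It also characterizes inverse-closedness of the usual weighted Schur algebras. Applications to Banach frames and sampling are included.
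\end{abstract}

\maketitle

\section{Introduction.}

How slowly may a matrix decay if a lower bound in one $\ell^p$ is to force a lower bound in every $\ell^p$? How does the answer depend on the index set? We answer both questions for decay measured by weighted row and column sums.

An example from sampling shows why this way of measuring decay is useful. Let $f=\sum_{k\in\Z}c_k\varphi(\cdot-k)$ with $\varphi(t)=(1-|t|)_+$, so that $f(k)=c_k$. Suppose that the $j$-th sensor records $f(j)$ together with echoes:
\[ f(j)+\sum_{n\ge1}w_nf(\pi_n(j)),\qquad |w_n|\le C2^{-n},\quad |\pi_n(j)-j|\le R_n, \]
where the maps $\pi_n:\Z\to\Z$ are injective. If the delays vary with $j$, the $n$-th echo can occupy about $R_n$ diagonals of the sampling matrix, and the suprema of the diagonals need not be summable. Yet it contributes at most $|w_n|$ to each row and column. Polynomial weights can handle $R_n=e^{Cn}$. Our theorem handles $R_n=n!$ as well.

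Aldroubi, Baskakov and Krishtal \cite{ABK} proved independence of $p$ for matrices on $\Z^d$ whose slants are summable against $(1+|j|)^s$ with $s>(d+1)^2$. They conjectured an extension to more general metric spaces. Their theorem has since been improved in two incomparable directions. Shin and Sun \cite{SS} showed that summable slants suffice, with no weight. Tessera \cite{T1} showed that, on a doubling metric space, it suffices to have rows and columns summable against some positive power of the distance. Without any weight the latter statement is false \cite{T2}, and Tessera asked whether it holds on $\Z$ for logarithmic decay \cite[\S1.4]{T1}.

We show that the dividing line on $\Z^d$ is
\begin{equation}\label{Zd}
\sum_{n\ge2}\frac{\log\omega(n)}{n\log^2n}=\infty .
\end{equation}
Thus $\exp(\log n/\log\log n)$ is a sufficient weight. The weights $(\log n)^s$ and $\exp(\log n/(\log\log n)^{1+\varepsilon})$ are not. In the positive result one may add any matrix with summable slants, so it contains all three theorems above. It extends to spaces of subexponential growth, and the resulting condition is necessary on every infinite finitely generated group. For arbitrary index sets we give an exact, though less explicit, criterion. One of its consequences is that the Shin--Sun theorem holds on groups of polynomial growth, as Tessera expected \cite[\S1.3]{T1}.

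\subsection{Slanted Matrices: Definitions.}

Let $X$ be a countable set and let $E_x,F_x$, $x\in X$, be complex Banach spaces. A matrix $\A=(a_{xy})$ has bounded entries $a_{xy}:E_y\to F_x$. We put $|\A|=(\|a_{xy}\|)$ and
\[ \|\A\|_\Sc=\max\Big\{\sup_x\sum_y\|a_{xy}\|,\ \sup_y\sum_x\|a_{xy}\|\Big\}. \]
This quantity is finite for all our matrices. By Schur's test it bounds the norm $\|\A\|_p$ of $\A:\ell^p(X,(E_x))\to\ell^p(X,(F_x))$ for all $p\in[1,\infty]$.

\begin{defn}
As in \cite{ABK}, $\A$ is \emph{$p$-bb} if $\|\A f\|_p\ge\lambda\|f\|_p$ for some $\lambda>0$ and all $f\in\ell^p$. We say that $\A$ satisfies the \emph{dichotomy} if it is $p$-bb either for all $p\in[1,\infty]$ or for none.
\end{defn}

Now let $\rho$ be a metric on $X$, with closed balls $B(x,r)$. Replacing $\rho$ by $\lceil\rho\rceil$, we assume it is integer valued. A \emph{growth bound} is a nondecreasing subadditive function $\Lambda:\mathbb N\to[\log2,\infty)$ with $\#B(x,r)\le e^{\Lambda(r)}$ for all $x$ and $r$. On an infinite finitely generated group we always use a left invariant word metric, write $B(r)=B(e,r)$, and take $\Lambda(r)=\log\#B(r)$.

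A \emph{weight} is a nondecreasing function $\omega:\mathbb N\cup\{0\}\to[1,\infty)$ with $\omega(0)=1$ and $\omega(r+s)\le\omega(r)\omega(s)$. We write $\Omega=\log\omega$. A \emph{shift} is a surjective isometry $\gamma$ of $X$ with $|\gamma|=\sup_x\rho(x,\gamma x)<\infty$, and we put $(U_\gamma f)(x)=f(\gamma x)$.

\begin{defn}
We use two classes of matrices.
\begin{itemize}
\item $\A\in\Sc_\omega$ if $\|\A\|_\omega=\|(\omega(\rho(x,y))a_{xy})\|_\Sc<\infty$.
\item $\A\in\Sigma$ if $|\A|\le\sum_\gamma b_\gamma U_\gamma$ entrywise, where $\gamma$ runs over shifts, $b_\gamma\ge0$ and $\sum b_\gamma<\infty$.
\end{itemize}
\end{defn}

\begin{rem}\label{slant}
Give $\Z^d$ the norm $|n|=\max|n_i|$ and fix a slant $\alpha\ne0$. A matrix $(a_{mn})$ has \emph{summable $\alpha$-slants}, or belongs to $\Sigma_\alpha$, if
\[ \sum_{j\in\Z^d}\sup\{\|a_{mn}\|:\lfloor\alpha m\rfloor-n=j\}<\infty. \]
It belongs to $\Sc_{\alpha,\omega}$ if $\|(\omega(|\lfloor\alpha m\rfloor-n|)a_{mn})\|_\Sc<\infty$. At most $\lceil1/|\alpha|\rceil^d$ rows share a value $x=\lfloor\alpha m\rfloor$. Merge them into one row, taking for $F_x$ the $\ell^2$-sum of their target spaces (possibly the zero space). This changes the $\ell^p$-norms by a bounded factor and sends $\Sigma_\alpha$ into $\Sigma$ and $\Sc_{\alpha,\omega}$ into $\Sc_\omega$. Hence results about $\Sigma+\Sc_\omega$ apply to $\Sigma_\alpha+\Sc_{\alpha,\omega}$.
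\end{rem}

\begin{defn}
An infinite sequence $(r_k)$ of positive integers is \emph{lacunary} if
\begin{equation}\label{lac}
\Lambda(r_{k+1})\ge2\Lambda(r_k)\quad\text{and}\quad \frac{r_{k+1}}{\Lambda(r_{k+1})}\ge\frac{2r_k}{\Lambda(r_k)}
\end{equation}
for all $k$. A weight $\omega$ is \emph{$\Lambda$-divergent} if, for some lacunary sequence,
\[ \sum_k\frac{\Omega(r_k)}{\Lambda(r_k)}=\infty. \]
\end{defn}

Such sequences are familiar from interpolation theory \cite{BK}. Note that \eqref{lac} implies $r_{k+1}\ge4r_k$ and $\sum1/\Lambda(r_k)<\infty$. In particular, a $\Lambda$-divergent weight is unbounded.

\begin{exmp}\label{ex}
(a) For $\Lambda(r)=d\log(2r+1)$, $\Lambda$-divergence is equivalent to \eqref{Zd}. Indeed, the sequence defined by $2r_k+1=3^{2^k}$ is lacunary, and $\sum_{r_k<n\le r_{k+1}}1/(n\log^2n)\asymp2^{-k}$. So \eqref{Zd} is equivalent to $\sum2^{-k}\Omega(r_k)=\infty$. Any other lacunary sequence has at most one term in each $[r_k,r_{k+1})$, so its series is at most $\sum\Omega(r_{k+1})/\Lambda(r_k)$. This example covers all spaces of uniformly polynomial growth.

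(b) For $\Lambda(r)\asymp r^\beta$, $0<\beta<1$, the sequence $K^k$ is lacunary for large $K$, and the condition becomes $\sum_n\Omega(n)/n^{1+\beta}=\infty$.

(c) If $\Lambda$ is unbounded and $\Lambda(r)=o(r)$, then $e^r$ is $\Lambda$-divergent, which covers all band matrices. If $\Lambda(r)\ge cr$ with $c>0$, there is no lacunary sequence.
\end{exmp}

Section \ref{basic} reduces the dichotomy to the existence of certain majorants. Section \ref{main} states and proves the main theorem, and Section \ref{wiener} derives a Wiener-type lemma from it. Section \ref{appl} treats frames and sampling.

\section{Abstract Results}

\subsection{Flat Majorants: Basic Properties.}\label{basic}

No metric is needed in this subsection. The passage from majorants to $\ell^q$ estimates follows the pattern of Rubio de Francia's extrapolation \cite{RdF}.

\begin{defn}
A \emph{kernel} is a symmetric scalar matrix $P\ge0$ with $\|P\|_\Sc<\infty$. It \emph{dominates} $\A$ if $\|a_{xy}\|\le CP(x,y)$ for some $C$ and all $x\ne y$. A function $m:X\to(0,\infty)$ is \emph{$\eta$-flat} for $P$ if
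\[ \sum_yP(x,y)|m(y)-m(x)|\le\eta\,m(x),\qquad x\in X. \]
The kernel \emph{has flat majorants} if for every $\eta>0$ there is a constant $C(\eta)$ such that each nonzero $g\ge0$ in $\ell^1(X)$ admits an $\eta$-flat $m\ge g$ with $\|m\|_1\le C(\eta)\|g\|_1$.
\end{defn}

The last property is unchanged when $P$ is multiplied by a positive constant. We identify a function on $X$ with the corresponding diagonal matrix.

\begin{lem}\label{conj}
Let $\|a_{xy}\|\le P(x,y)$ for $x\ne y$, and let $m$ be $\eta$-flat for $P$. If $p,q\in[1,\infty]$ and $\sigma=\frac1p-\frac1q$, then $\|m^\sigma\A m^{-\sigma}-\A\|_p\le\eta$.
\end{lem}

\begin{proof}
Put $u=u(x,y)=m(y)/m(x)$. The entries of the difference are $(u^{-\sigma}-1)a_{xy}$. Since $u^{1/p}$ and $u^{1/q}$ both lie between $1$ and $u$,
\[ |u^{-\sigma}-1|=u^{-1/p}|u^{1/q}-u^{1/p}|\le|u-1|^{1-1/p}\,|u^{-1}-1|^{1/p}. \]
The matrix with entries $P(x,y)|u-1|$ has row sums at most $\eta$. By symmetry, the one with entries $P(x,y)|u^{-1}-1|$ has column sums at most $\eta$. H\"older's inequality finishes the proof.
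\end{proof}

\begin{lem}\label{extra}
Suppose that $P$ has flat majorants and $\|a_{xy}\|\le P(x,y)$ for $x\ne y$. If $\A$ is $p$-bb with constant $\lambda$, then it is $q$-bb with constant $\lambda/(4C(\lambda/2))$ for every $q\in[1,\infty]$.
\end{lem}

\begin{proof}
Put $C=C(\lambda/2)\ge1$ and $\sigma=\frac1p-\frac1q$. For every $\frac\lambda2$-flat $m$, Lemma \ref{conj} gives
\begin{equation}\label{wtd}
\tfrac\lambda2\|m^\sigma f\|_p\le\|m^\sigma\A f\|_p\qquad\text{whenever } f\in\ell^\infty,\ m^\sigma f\in\ell^p .
\end{equation}
Let $q<\infty$ and $0\ne f\in\ell^q$. Choose a $\frac\lambda2$-flat $m$ with $1\le\|m\|_1\le2C$ such that $\|h(x)\|^q\le\|h\|_q^q\,m(x)$ for both $h=f$ and $h=\A f$. This pointwise bound and H\"older's inequality show that, for both choices of $h$,
\begin{align*}
\|h\|_q&\le\|m^\sigma h\|_p\le\|m\|_1^\sigma\|h\|_q &&\text{if }\sigma\ge0,\\
\|m\|_1^\sigma\|h\|_q&\le\|m^\sigma h\|_p\le\|h\|_q &&\text{if }\sigma\le0 .
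\end{align*}
Thus \eqref{wtd} yields $\frac\lambda2\|f\|_q\le2C\|\A f\|_q$.

If $q=\infty$, fix $x$ and choose $m\ge\delta_x$ with $\|m\|_1\le C$. Then \eqref{wtd} gives $\frac\lambda2\|f(x)\|\le C^{1/p}\|\A f\|_\infty$ for every $f\in\ell^\infty$.
\end{proof}

\begin{rem}
Exponents below $1$ can be included. Let $0<\tau<1$, and assume that $\|a_{xy}\|^\tau\le P(x,y)$ for all $x,y$, where $P$ has flat majorants. For each $\varepsilon>0$ we have $|v-1|^\tau\le\varepsilon+C_\varepsilon|v^\tau-1|$ for all $v>0$. For $p,q\in[\tau,\infty]$, the proof of Lemma \ref{conj} with exponents $p/\tau,q/\tau$ therefore gives
\[ \|m^\sigma\A m^{-\sigma}-\A\|_p^\tau\le\varepsilon\|P\|_\Sc+C_\varepsilon\eta. \]
Since $\|\cdot\|_p^\tau$ is subadditive, \eqref{wtd} holds when $\varepsilon$ and then $\eta$ are small. The rest of the proof is unchanged, so the dichotomy extends to $[\tau,\infty]$.
\end{rem}

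Nothing is lost in passing to majorants. Call $P$ \emph{uniformly summable} if
\[ \sup_x\sum_{y:\,P(x,y)<\varepsilon}P(x,y)\to0\qquad(\varepsilon\to0). \]
For a scalar matrix $Q\ge0$, not necessarily symmetric, put
\[ (\A_Qf)(x)=f(x)+\sum_yQ(x,y)(f(x)-f(y)). \]

\begin{thm}\label{crit}
For a uniformly summable kernel $P$ on any countable set, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ has flat majorants.
\item[(b)] Every operator matrix dominated by $P$ satisfies the dichotomy.
\item[(c)] For each $t>0$, the matrices $\A_Q$, $0\le Q\le tP$, have uniformly bounded inverses on $\ell^1(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{extra} shows that (a) implies (b).

Assume (b) and let $\mathcal Q=\{Q:0\le Q\le tP\}$. Evaluating at points where $|f|$ is nearly maximal gives $\|\A_Qf\|_\infty\ge\|f\|_\infty$. Take $E_x=F_x=\ell^\infty(\mathcal Q)$, and let $a_{xy}$ be multiplication by the function $Q\mapsto\A_Q(x,y)$. This matrix is dominated by $P$ and is $\infty$-bb, hence $1$-bb. So all the $\A_Q$ have a common lower bound on $\ell^1$. The method of continuity, applied to $\A_{sQ}$, $0\le s\le1$, gives (c).

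Assume (c). At most doubling $\|g\|_1$, we may assume that $g>0$ everywhere. The map
\[ m\longmapsto\frac{g(x)+t\sum_yP(x,y)\max\{m(x),m(y)\}}{1+t\sum_yP(x,y)} \]
is a strict contraction of real $\ell^\infty(X)$. Its fixed point satisfies
\begin{equation}\label{bell}
m(x)=g(x)+t\sum_yP(x,y)(m(y)-m(x))_+ .
\end{equation}
Hence $m\ge g$. Also $\A_Qm=g$, where $Q(x,y)=tP(x,y)$ if $m(y)>m(x)$ and $Q(x,y)=0$ otherwise. As $\A_Q$ is injective on $\ell^\infty$, (c) gives $\|m\|_1\le C_t\|g\|_1$. If $P(x,y)\ge\varepsilon$ and $m(y)<m(x)$, then \eqref{bell} at the point $y$ gives $m(x)-m(y)\le m(x)/(t\varepsilon)$. Therefore
\[ \sum_yP(x,y)\frac{|m(y)-m(x)|}{m(x)}\le\frac1t+\frac{\|P\|_\Sc}{t\varepsilon}+\sum_{y:\,P(x,y)<\varepsilon}P(x,y). \]
Taking $\varepsilon$ small and then $t$ large proves (a).
\end{proof}

\subsection{Main Result.}\label{main}

\begin{thm}\label{mainthm}
Let $\omega$ be a weight.
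\begin{enumerate}
\item[(i)] Let $X$ be a metric space with growth bound $\Lambda$, and let $\omega$ be $\Lambda$-divergent. If $\A\in\Sigma+\Sc_\omega$ is $p$-bb for some $p\in[1,\infty]$, then it is $q$-bb for all $q\in[1,\infty]$, with a constant independent of $q$.
\item[(ii)] Let $X=G$ be an infinite finitely generated group, and suppose that $\omega$ is not $\Lambda$-divergent. For any distinct $p,q\in[1,\infty]$ there is a scalar matrix in $\Sc_\omega$ that is invertible on $\ell^q$ but is not $p$-bb.
\end{enumerate}
\end{thm}

\begin{rem}
For Laplacians on graphs, subexponential growth is known to make the spectrum independent of $p$ \cite{BHK}. For exponential growth, Tessera \cite[\S1.4]{T1} obtained banded counterexamples on spaces containing a Lipschitz copy of a regular tree. Part (ii) needs no such embedding.
\end{rem}

Four lemmas prepare the proof. The first two construct flat majorants. We build one majorant at each of several scales and take a geometric mean. The exponents in this mean must add up to $1$, and divergence is what makes this possible.

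\begin{lem}\label{scales}
Let $\omega$ be $\Lambda$-divergent and $\delta>0$. There are finitely many positive integers $r_j$ and numbers $h_j>0$, with $\sum h_j=1$, such that $\varepsilon_j=2\Lambda(r_j)/r_j\le\delta$ and
\begin{equation}\label{budget}
\sum_jh_j\varepsilon_j\min\{r,r_j\}\le\tfrac12\Omega(r),\qquad r=0,1,2,\dots
\end{equation}
\end{lem}

\begin{proof}
Choose a lacunary sequence for which the numbers $\theta_k=\min\{1,\Omega(r_k)/\Lambda(r_k)\}$ have infinite sum. Call $j$ \emph{dominant} if $\theta_i\le2^{|i-j|/2}\theta_j$ for all $i$. Given $k$, an index $j$ maximizing $2^{-|j-k|/2}\theta_j$ is dominant and satisfies $\theta_k\le2^{-|j-k|/2}\theta_j$. Hence the sum of $\theta_j$ over the dominant indices is infinite.

Since $\Lambda(r_j)/r_j\to0$, there is a finite set $J$ of dominant indices on which $\varepsilon_j\le\delta$ and such that $H=\sum_J\theta_j\ge48$. For $j\in J$ put $h_j=\theta_j/H$ and $a_j=\theta_j\Lambda(r_j)\le\Omega(r_j)$. For $i<j$ in $J$, dominance and \eqref{lac} give
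\[ a_i\le2^{-(j-i)/2}a_j,\qquad a_j/r_j\le2^{-(j-i)/2}a_i/r_i . \]
Subadditivity gives $\Omega(s)/s\le2\Omega(r)/r$ for $s\ge r\ge1$. Summing geometric series, we obtain
\[ \sum_{r_j\le r}a_j\le4\Omega(r),\qquad \sum_{r_j>r}\frac{r\,a_j}{r_j}\le8\Omega(r). \]
The left side of \eqref{budget} is therefore at most $24\,\Omega(r)/H$.
\end{proof}

\begin{lem}\label{flat}
If $\omega$ is $\Lambda$-divergent and $\A\in\Sigma+\Sc_\omega$, then $|\A|\le P$ for a kernel $P$ that has flat majorants.
\end{lem}

\begin{proof}
After symmetrizing, $|\A|\le P=P_1+\sum b_\gamma U_\gamma$, where $P_1\in\Sc_\omega$ is a kernel, $b_\gamma=b_{\gamma^{-1}}\ge0$ and $\sum b_\gamma<\infty$. Let $W(x,y)=\omega(\rho(x,y))P_1(x,y)$, and let $M>0$ bound both $\|W\|_\Sc$ and $\sum b_\gamma$. Given $\eta>0$, put $\beta=\eta/15$. Choose $R$, and then $\delta>0$, so that
\[ 6M\omega(R)^{-1/2}\le\frac\eta3,\qquad \sum_{|\gamma|>R}b_\gamma\le\beta,\qquad 2M(e^{\delta R}-1)\le\frac\eta3 . \]
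Put $S=\sum_{|\gamma|>R}b_\gamma U_\gamma$, and take $r_j,h_j,\varepsilon_j$ from Lemma \ref{scales}.

Let $L_j(x,y)=e^{-\varepsilon_j\rho(x,y)}$ and $Z_j=e^{\varepsilon_jr_j}=e^{2\Lambda(r_j)}$. Splitting $X$ into shells of width $r_j$ gives
\[ \|L_j\|_\Sc\le\sum_{i\ge1}e^{i\Lambda(r_j)-2(i-1)\Lambda(r_j)}\le Z_j. \]
For a nonzero $g\ge0$ in $\ell^1$, define
\[ H_j=\frac{L_jW}{4MZ_j}+\frac{S}{4\beta},\qquad m_j=\sum_{n\ge0}H_j^nL_jg . \]
Since $\|H_j\|_1\le\frac12$, we have $\|m_j\|_1\le2Z_j\|g\|_1$. From $m_j=L_jg+H_jm_j$ and $L_j\ge I$ we get $m_j>0$ and
\begin{equation}\label{mj}
m_j\ge g,\qquad Wm_j\le4MZ_jm_j,\qquad Sm_j\le4\beta m_j .
\end{equation}
Consider the cone of nonnegative $f\in\ell^1$ with $f(y)\le e^{\varepsilon_j\rho(x,y)}f(x)$ for all $x,y$. It is closed, is invariant under shifts, and contains $L_jf$ for every nonnegative $f\in\ell^1$. Hence it contains $m_j$.

Now put $m=\prod_jm_j^{h_j}$. Then $m\ge g$, and H\"older's inequality gives $\|m\|_1\le2(\max_jZ_j)\|g\|_1$. This constant does not depend on $g$. To check flatness, fix $x$ and write
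\[ u_j(y)=m_j(y)/m_j(x),\qquad u(y)=m(y)/m(x)=\prod_ju_j(y)^{h_j}. \]
We split $\sum_yP(x,y)|u(y)-1|$ into three parts.

First, $|\log u(y)|\le\delta\rho(x,y)$. So the entries of $P_1$ with $\rho(x,y)\le R$ and the shifts with $|\gamma|\le R$ contribute at most $2M(e^{\delta R}-1)\le\eta/3$.

Second, $u\le\sum h_ju_j$. By \eqref{mj}, the remaining shifts contribute at most $4\beta+\beta=\eta/3$.

Third, let $r=\rho(x,y)>R$. Considering $r\le r_j$ and $r>r_j$ separately, we see that
\[ u_j(y)\le e^{\varepsilon_j\min\{r,r_j\}}\big(1+u_j(y)/Z_j\big). \]
By \eqref{budget} and the arithmetic--geometric mean inequality,
\[ u(y)\le\omega(r)^{1/2}\sum_jh_j\big(1+u_j(y)/Z_j\big). \]
Moreover, $\sum_yW(x,y)(1+u_j(y)/Z_j)\le5M$ by \eqref{mj}. Hence the remaining entries of $P_1$ contribute at most
\[ \sum_{\rho(x,y)>R}\frac{W(x,y)}{\omega(\rho(x,y))}(1+u(y))\le6M\omega(R)^{-1/2}\le\frac\eta3 .\qedhere \]
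\end{proof}

The counterexamples are weighted shifts on trees. They combine the branching in Kalton's dilation example \cite[\S1.4]{T1} with the rare small weights of Kakutani's weighted shift. The recursive placement of the trees resembles the van Emde Boas layout. We first record a standard type of estimate for Horton--Strahler numbers.

\begin{lem}\label{strahler}
Let $N\ge2$ and $b\ge1$ be integers, and let $D\ge1$. Suppose that a finite rooted tree has height at most $h$, at most $D$ children at each vertex, and more than $(N+1)^hD^{b-1}$ vertices. Then it has a subtree with the same root in which every non-leaf has $1$ or $N$ children, and every path from the root to a leaf meets exactly $b$ vertices with $N$ children.
\end{lem}

\begin{proof}
Put $s(y)=0$ at leaves. At any other vertex let $s(y)$ be the maximum of $s$ over the children of $y$, increased by $1$ if at least $N$ children attain it. By induction, the subtree below $y$ contains a tree of the required kind for each $0\le b\le s(y)$. Indeed, for $b=0$ take $\{y\}$. For $b\ge1$, either some child has $s\ge b$, or $N$ children have $s=b-1$.

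At most $N-1$ children of $y$ have value $s=s(y)$, and the others have smaller values. By induction on the height $h$, the subtree below $y$ therefore has at most
\[ 1+(N-1)(N+1)^{h-1}D^s+D(N+1)^{h-1}D^{s-1}\le(N+1)^hD^s \]
vertices. Hence $s\ge b$ at the root.
\end{proof}

Consider now finite rooted trees whose vertices are distinct elements of $G$ and whose root is $e$. The length of an edge is the distance between its endpoints. Given an integer $R$, call an edge \emph{long} if its length $r$ exceeds $R$. Such an edge has \emph{cost} $1+\Omega(r)$, and every other edge has cost $1$. A tree is \emph{admissible} if each vertex has at most one long edge to a child. Write $N(T)$ for the number of leaves, $c(T)$ for the largest total cost of a path from the root to a leaf, and $\kappa(T)=c(T)/\log N(T)$.

\begin{lem}\label{trees}
Suppose that $G$ is infinite, $\Lambda(r)=o(r)$, and $\omega$ is not $\Lambda$-divergent. For a suitable $R$ there are admissible trees $T$ with $\kappa(T)\le\frac12$ and $N(T)$ arbitrarily large.
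\end{lem}

\begin{proof}
Put $r_0=1$, and let $r_{k+1}$ be the least positive integer satisfying \eqref{lac}. By hypothesis and subadditivity, the numbers
\[ \xi_k=\frac{1+\Omega(18r_k)}{\Lambda(r_k)} \]
are summable. Choose $k_0$ with $\sum_{k\ge k_0}\xi_k\le1/4800$, and put $R=r_{k_0}$. We construct admissible trees $T_k\subset B(3r_k)$, $k\ge k_0$, such that
\begin{equation}\label{ind}
\begin{gathered}
\Lambda(r_k)/10\le\log N(T_k)\le\Lambda(r_k)/5,\\
\kappa(T_{k_0})\le\tfrac14,\qquad \kappa(T_{k+1})\le\kappa(T_k)+600(\xi_k+\xi_{k+1}).
\end{gathered}
\end{equation}
These inequalities prove the lemma. Since $\Lambda(R)\ge4800$, we can take for $T_{k_0}$ a star in $B(R)$, whose cost is $1$.

Given $T_k$, write $N=N(T_k)$, $\ell=3r_k$, $r=r_{k+1}$, $L=\Lambda(r_k)$ and $L'=\Lambda(r)$. We first find an admissible tree $T'\subset B(2r)$, with $N'$ leaves, such that
\begin{equation}\label{mid}
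L'/600\le\log N'\le L'/5,\qquad\kappa(T')\le\kappa(T_k)+600\xi_k .
\end{equation}
If $L'\le60L$, take $T'=T_k$.

Suppose that $L'>60L$. Then $\Lambda(r-1)\ge L'-L\ge2L$, so by minimality $r-1$ violates the second inequality in \eqref{lac}. Thus $r-1<2r_kL'/L$, and so $r/\ell\le L'/L$.

Let $Y\ni e$ be a maximal subset of $B(r)$ with mutual distances greater than $2\ell$. Then
\[ \#Y\ge\#B(r)/\#B(2\ell)\ge e^{L'-6L}\ge e^{9L'/10}. \]
We give each $y\in Y\setminus\{e\}$ a parent in $Y$. If $\rho(e,y)\le3\ell$, the parent is $e$. Otherwise, move a distance $3\ell$ from $y$ along a geodesic to $e$, and choose a point of $Y$ within $2\ell$ of the point reached. The parent is within $5\ell$ of $y$ and is closer to $e$ by at least $\ell$. So $Y$ becomes a tree of height $h\le L'/L$ with at most $D=e^{15L}$ children at each vertex.

Put $b=\lfloor L'/(30L)\rfloor\ge L'/(60L)$. Since $\log(N+1)\le2L/5$, we have $(N+1)^hD^b\le e^{9L'/10}\le\#Y$. Take the subtree provided by Lemma \ref{strahler}. Replace each of its branching vertices $y$ by the translate $yT_k$, and join the $N$ leaves of $yT_k$ bijectively to the $N$ children of $y$. The balls $B(y,\ell)$, $y\in Y$, are disjoint, so the result is an admissible tree $T'\subset B(r+\ell)\subset B(2r)$. Its edges outside the copies of $T_k$ have length at most $6\ell=18r_k$. Hence
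\[ N'=N^b,\qquad c(T')\le b\,c(T_k)+\frac{L'}{L}\big(1+\Omega(18r_k)\big), \]
and \eqref{mid} follows.

It remains to restore the number of leaves. Since $\kappa(T')\le\frac12$ and every edge costs at least $1$, the tree $T'$ has at most $N'(1+\frac12\log N')\le N'^2$ vertices. Let $J\ge1$ be the largest integer with $J\log N'\le L'/5$. Then $J\log N'\ge L'/10$ and $N'^{J+4}\le\#B(r)$.

Starting with $T'$ itself, choose $1+N'+\dots+N'^{J-1}$ pairwise disjoint translates $gT'$ with $g\in B(r)$. This can be done greedily, because fewer than $N'^J$ translates are needed and each excludes at most $N'^4$ values of $g$. Arrange the translates in $J$ generations, joining each leaf in one generation to the root of its own translate in the next. The new edges have length at most $4r$. We obtain an admissible tree $T_{k+1}\subset B(3r)$ with $N'^J$ leaves and
\[ \kappa(T_{k+1})\le\kappa(T')+\frac{1+\Omega(4r)}{\log N'}\le\kappa(T')+600\xi_{k+1}. \]
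This proves \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Part (i) follows from Lemmas \ref{flat} and \ref{extra}. We prove (ii) in two steps.

\emph{Step 1: $p<q$.} We define a forest in $G$, with parent map $\pi$, and attach a number $0<w(y)\le w_0<1$ to each vertex $y$ that has a parent.

If $\Lambda(r)=o(r)$, apply Lemma \ref{trees} to the weight $\omega^p$, which is also not $\Lambda$-divergent. Take disjoint translates of a sequence of the resulting trees with $N(T)\to\infty$, and put $w(y)=e^{-c}$, where $c$ is the cost of the edge from $\pi y$ to $y$. Otherwise, subadditivity gives $\Lambda(r)\ge ar$ for some $a>0$ and all $r$. In that case take a geodesic spanning tree of the Cayley graph, rooted at $e$, and put $w=e^{-a/2}$.

Define $(\T f)(y)=w(y)^{1/p}f(\pi y)$, with value $0$ if $y$ has no parent. Each row of $\T$ has at most one nonzero entry. Each column has boundedly many entries near the diagonal and at most one other, which is at most $1/\omega(\rho(\pi y,y))$. Hence $\T\in\Sc_\omega$.

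Let $w_n(y)=w(y)w(\pi y)\cdots w(\pi^{n-1}y)\le w_0^n$. For finite $s\ge1$,
\begin{equation}\label{powers}
\|\T^n\|_s^s=\sup_x\sum_{y:\,\pi^ny=x}w_n(y)^{s/p}.
\end{equation}
In the first case, taking $x$ to be a root gives
\[ \sum_n\|\T^n\|_p^p\ge N(T)e^{-c(T)}\ge N(T)^{1/2} \]
for each of our trees. In the second case this sum is at least $\#B(r)e^{-ar/2}\ge e^{ar/2}$ for every $r$. So the sum is infinite in both cases.

Writing $\nu_s$ for the spectral radius of $\T$ on $\ell^s$, we conclude that $\nu_p\ge1$. On the other hand, $\nu_\infty\le w_0^{1/p}<1$, and for finite $q>p$ formula \eqref{powers} gives
\[ \nu_q^q\le w_0^{q/p-1}\nu_p^p<\nu_p^q . \]
Choose $z$ in the $\ell^p$-spectrum of $\T$ with $|z|=\nu_p$. Then $\A=zI-\T$ is invertible on $\ell^q$. Since $z$ is a boundary point of the $\ell^p$-spectrum, it is an approximate eigenvalue, and $\A$ is not $p$-bb.

\emph{Step 2: $p>q$.} Apply Step 1 to the conjugate exponents $p'<q'$ and transpose the matrix. Transposition preserves $\Sc_\omega$, and the spectra of the transpose on $\ell^p$ and $\ell^q$ are those of the original matrix on $\ell^{p'}$ and $\ell^{q'}$. So the transpose is invertible on $\ell^q$ and has $0$ on the boundary of its $\ell^p$-spectrum.
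\end{proof}

\begin{cor}\label{slanted}
If \eqref{Zd} holds, every matrix in $\Sigma_\alpha+\Sc_{\alpha,\omega}$, $\alpha\ne0$, satisfies the dichotomy. If \eqref{Zd} fails and $0<|\alpha|\le1$, then for any $p\ne q$ some scalar matrix in $\Sc_{\alpha,\omega}$ is $q$-bb but not $p$-bb.
\end{cor}

\begin{proof}
Combine Theorem \ref{mainthm}, Remark \ref{slant} and Example \ref{ex}(a). For $0<|\alpha|\le1$ the map $m\mapsto\lfloor\alpha m\rfloor$ is onto, so the matrix from part (ii) becomes $\alpha$-slanted after reindexing its rows and inserting zero rows.
\end{proof}

On a noncommutative group, the natural analogue of summable slants is \emph{convolution domination}: $\|a_{xy}\|\le b(x^{-1}y)$ for some $b\in\ell^1(G)$. These matrices need not lie in $\Sigma$, because right translations need not be isometries. We settle this case by combining Theorem \ref{crit} with two known results.
\begin{itemize}
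\item On a finitely generated group of polynomial growth, the $\ell^2$-inverse of a scalar convolution-dominated matrix is convolution-dominated \cite[Theorem 1]{FGL}.
\item If a finitely generated group is not virtually nilpotent, some $f=f^*\in\ell^1(G)$ has nonreal spectrum in $\ell^1(G)$ \cite{O}.
\end{itemize}

\begin{cor}
All convolution-dominated operator matrices on a finitely generated group $G$ satisfy the dichotomy if and only if $G$ is virtually nilpotent.
\end{cor}

\begin{proof}
If $G$ is not virtually nilpotent, let $\T$ be right convolution by the above $f$, and let $z$ be a nonreal boundary point of its $\ell^1$-spectrum. Then $zI-\T$ is $2$-bb but not $1$-bb.

Let $G$ be virtually nilpotent and, as we may assume, infinite. Take $P(x,y)=b(x^{-1}y)$ with $0\le b\in\ell^1(G)$ symmetric. This kernel is uniformly summable, so it suffices to verify Theorem \ref{crit}(c). Fix $t$, put $c=t\|b\|_1$, and write $\A_Q=(1+c)(I-\T_Q)$. The matrices $\T_Q$ are nonnegative, have row sums $c/(1+c)$, and are convolution-dominated by a single function. We must bound $\|\sum_n\T_Q^n\|_1$ uniformly in $Q$.

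If there is no such bound, monotone convergence provides finite principal submatrices $\T_i$ of some $\T_{Q_i}$ with $\|\sum_n\T_i^n\|_1\to\infty$. Move them to disjoint sets by left translations, and let $\T$ be their direct sum. Then $\T$ is convolution-dominated, and its spectral radii satisfy $\nu_\infty<1\le\nu_1$. But \cite{FGL} gives $\nu_1\le\nu_2$, and Schur's test gives $\nu_2\le\sqrt{\nu_1\nu_\infty}$. This is a contradiction.
\end{proof}

\subsection{Wiener-type Lemma and Subspace Complementation.}\label{wiener}

Gr\"ochenig and Leinert \cite{GL} proved that $\Sc_\omega$ on $\Z^d$ is inverse-closed in $B(\ell^2)$ when $\Omega$ is concave, $\Omega(r)=o(r)$, and $\omega(r)\ge c(1+r)^\delta$ for some $c,\delta>0$. Extensions appear in \cite{S,KB}. We replace the last hypothesis, known as the weak growth condition, by the exact one. The second half of the proof uses auxiliary weights as in \cite{GL} and a Combes--Thomas conjugation.

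\begin{thm}\label{left}
Let $E_x,F_x$ be Hilbert spaces, let $\omega$ be $\Lambda$-divergent, and let $\A\in\Sigma+\Sc_\omega$ be $p$-bb for some $p$. Then $\A^\sharp=(\A^*\A)^{-1}\A^*$ satisfies $\|\A^\sharp\|_\Sc<\infty$ and is a left inverse of $\A$ on every $\ell^q$. If, in addition, $\A\in\Sc_\omega$, $\Omega$ is concave and $\Omega(r)=o(r)$, then $\A^\sharp\in\Sc_\omega$.
\end{thm}

\begin{proof}
Take $P$ from Lemma \ref{flat} and put $\D=\A^*\A$, so that $|\D|\le P^2$. By the triangle inequality, a function that is $\eta$-flat for $P$ is $\eta(2\|P\|_\Sc+\eta)$-flat for $P^2$. Thus $P^2$ has flat majorants. Since $\A$ is $2$-bb, $\D$ has a self-adjoint inverse $\B=(b_{xy})$ on $\ell^2$. By Lemma \ref{extra}, $\D$ is $\infty$-bb with some constant $\lambda$.

Fix $y$ and choose $m\ge\delta_y$ that is $\frac\lambda2$-flat for $P^2$, with $\|m\|_1\le C$ and $C$ independent of $y$. For $\varepsilon>0$ the function $m+\varepsilon$ is also $\frac\lambda2$-flat. Let $v\in E_y$ be a unit vector and $f=\B(\delta_yv)$. Applying \eqref{wtd} to $\D$ with $p=\infty$ and $\sigma=-1$, we get $\frac\lambda2\|f/(m+\varepsilon)\|_\infty\le1$. Hence $\|b_{xy}\|\le2m(x)/\lambda$. By self-adjointness, $\|\B\|_\Sc\le2C/\lambda$, and the first assertion follows.

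Under the additional hypotheses $\D\in\Sc_\omega$, because $\Sc_\omega$ is a $*$-algebra. Define $\psi(0)=0$ and
\[ \psi(r)-\psi(r-1)=\min\{\varepsilon,\Omega(r)-\Omega(r-1)\}. \]
Then $\psi$ is nondecreasing and concave, hence subadditive, and $\Omega-\psi$ is nondecreasing and bounded. For every $R$, the matrix $K(x,z)=|\D|(x,z)(e^{\psi(\rho(x,z))}-1)$ satisfies
\[ \|K\|_\Sc\le\|\D\|_\omega\big(e^{\varepsilon R}-1+e^{\varepsilon R}/\omega(R)\big). \]
Choose $R$, and then $\varepsilon$, so that $\|\B\|_\Sc\|K\|_\Sc\le\frac12$.

Fix $y$ and put $u(x)=\min\{n,e^{\psi(\rho(x,y))}\}$, $n\ge1$. Then $|\D u-u\D|\le Ku$ entrywise. The $y$-th column of the identity $u\B=\B u+\B(\D u-u\D)\B$ shows that the finite number $s=\sum_xu(x)\|b_{xy}\|$ satisfies $s\le\|\B\|_\Sc+s/2$. Letting $n\to\infty$ and using self-adjointness gives $\B\in\Sc_\omega$.
\end{proof}

\begin{cor}
The range of a matrix $\A$ as in Theorem \ref{left} is complemented in every $\ell^q$. If $G$ is an infinite finitely generated group, $\Omega$ is concave and $\Omega(r)=o(r)$, then the scalar algebra $\Sc_\omega$ is inverse-closed in $B(\ell^2(G))$ if and only if $\omega$ is $\Lambda$-divergent.
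\end{cor}

\begin{proof}
The operator $\A\A^\sharp$ is a bounded projection onto the range. If $\A$ is invertible on $\ell^2$, then $\A^{-1}=\A^\sharp$. Conversely, the matrix from Theorem \ref{mainthm}(ii) with $p=1$ and $q=2$ cannot have an inverse in $\Sc_\omega$.
\end{proof}

\section{Applications}\label{appl}

We return to $\Z^d$ and to the two problems that motivated \cite{ABK}.

\subsection{Banach Frames.}

A family $\varphi^n\in\ell^1(\Z^d)$, $n\in\Z^d$, is a \emph{$p$-frame} if its analysis operator $Tf=(\langle f,\varphi^n\rangle)_n$ is bounded and bounded below on $\ell^p$.

\begin{thm}
Assume \eqref{Zd}, and let $(\varphi^n)$ be a $p$-frame for some $p$, with $T\in\Sigma_\alpha+\Sc_{\alpha,\omega}$. Then it is a $q$-frame for every $q\in[1,\infty]$. The canonical dual frame $(\tilde\varphi^n)$ is bounded in $\ell^1$, and
\[ f=\sum_n\langle f,\varphi^n\rangle\tilde\varphi^n,\qquad f\in\ell^q, \]
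with norm convergence for $q<\infty$ and weak$^*$ convergence for $q=\infty$. If \eqref{Zd} fails, there is a Riesz basis of $\ell^2$ with $T\in\Sc_\omega$ that is not a $1$-frame.
\end{thm}

\begin{proof}
The vectors $\tilde\varphi^n$ are the columns of $T^\sharp$, and the expansion is the identity $f=T^\sharp Tf$ from Theorem \ref{left}. For the last statement, take the conjugated rows of the matrix from Theorem \ref{mainthm}(ii) with $p=1$ and $q=2$.
\end{proof}

\subsection{Sampling and Reconstruction Problems.}

Let $\varphi_k$, $k\in\Z^d$, be bounded continuous functions with $\|\sum c_k\varphi_k\|_{L^p}\asymp\|c\|_p$ for every $p$, and let $V^p=\{\sum c_k\varphi_k:c\in\ell^p\}$. A family of finite measures $(\mu_j)$ is a \emph{stable sampler} on $V^p$ if the sampling matrix $\A=(\int\varphi_k\,d\mu_j)_{j,k}$ is bounded and bounded below on $\ell^p$. Corollary \ref{slanted} and Theorem \ref{left} give the following result.

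\begin{thm}
Assume \eqref{Zd} and $\A\in\Sigma_\alpha+\Sc_{\alpha,\omega}$. If $(\mu_j)$ is stable on one $V^p$, it is stable on all $V^q$, and the single matrix $\A^\sharp$ recovers the coefficients from the samples for every $q$.
\end{thm}

\begin{exmp}
Take the linear splines from the introduction and $\mu_j=\sum_ka_{jk}\delta_k$. The sampling matrix is then $(a_{jk})$ itself, so Theorem \ref{mainthm}(ii) shows that \eqref{Zd} cannot be weakened even for these splines. For the echo model with $R_n=n!$, choose a weight with $\Omega(r)=\frac12\log r/\log\log r$ for large $r$. It satisfies \eqref{Zd}, and $\sum2^{-n}\omega(n!)<\infty$ because $\Omega(n!)\sim n/2$. The stability of that sampler is therefore independent of $p$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{ABK} A. Aldroubi, A. Baskakov and I. Krishtal, \emph{Slanted matrices, Banach frames, and sampling}, J. Funct. Anal. 255 (2008).

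\bibitem{BHK} F. Bauer, B. Hua and M. Keller, \emph{On the $l^p$ spectrum of Laplacians on graphs}, Adv. Math. 248 (2013); arXiv:1211.6536.

\bibitem{BK} Yu. Brudnyi and N. Krugljak, \emph{Interpolation Functors and Interpolation Spaces I}, North-Holland, 1991.

\bibitem{FGL} G. Fendler, K. Gr\"ochenig and M. Leinert, \emph{Convolution-dominated operators on discrete groups}, Integral Equations Operator Theory 61 (2008); arXiv:0801.0385.

\bibitem{GL} K. Gr\"ochenig and M. Leinert, \emph{Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{KB} L. K\"ohldorfer and P. Balazs, \emph{Wiener pairs of Banach algebras of operator-valued matrices}, arXiv:2407.16416.

\bibitem{O} T. Omland, \emph{Discrete hermitian groups are FC-hypercentral}, preprint, 2026; arXiv:2610.40226.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984).

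\bibitem{SS} C. E. Shin and Q. Sun, \emph{Stability of localized operators}, J. Funct. Anal. 256 (2009); arXiv:0811.1612.

\bibitem{S} Q. Sun, \emph{Wiener's lemma for infinite matrices}, Trans. Amer. Math. Soc. 359 (2007), 3099--3123.

\bibitem{T1} R. Tessera, \emph{Left inverses of matrices with polynomial decay}, J. Funct. Anal. 259 (2010); arXiv:0801.1532.

\bibitem{T2} R. Tessera, \emph{The inclusion of the Schur algebra in $B(\ell^2)$ is not inverse-closed}, Monatsh. Math. 164 (2011), 115--118.

\end{thebibliography}

\end{document}
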